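\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\Av}{\mathcal A}
\newcommand{\ind}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\title[The radial maximal operator on Hardy spaces]{The norm of the radial maximal operator on Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the best constant in the radial maximal theorem of Hardy and Littlewood for analytic functions of class $H^p$ is $e^{1/p}$, for all $0<p<\infty$. We also find the optimal bound when the modulus of the function at the origin, or the distribution of its boundary modulus, is prescribed. The best constant remains $e^{1/p}$ in the unit ball of $\C^d$. In the polydisc, with independent radii, it is $e^{d/p}$.
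\end{abstract}
\maketitle

\section{Introduction}

\subsection{The complex maximal inequality}
Let $F$ be analytic in the unit disc $\D$. Its radial maximal function is
\[
 F^+(x)=\sup_{0\le r<1}|F(re^{2\pi ix})|,\qquad x\in\T=\R/\Z.
\]
Hardy and Littlewood \cite{HL} proved that $F^+\in L^p(\T)$ whenever $F\in H^p$ and $0<p<\infty$. This was the application for which they introduced their real-variable maximal function. We are concerned with the value of
\[
 C_p=\sup_{0\ne F\in H^p}\frac{\norm{F^+}_p}{\norm F_p}.
\]
The standard proof of the theorem gives an upper bound. For $s>1$, the subharmonic function $|F|^{p/s}$ lies below the Poisson integral of its boundary values, and the radial Poisson maximal operator has norm at most $s/(s-1)$ on $L^s(\T)$. Hence $C_p^p\le(s/(s-1))^s$, and letting $s\to\infty$ yields
\begin{equation}\label{eq:classical}
 C_p\le e^{1/p}.
\end{equation}

The usual test functions give no evidence that \eqref{eq:classical} is optimal. For $F(z)=(1-z)^{-c/p}$, the quotient $\norm{F^+}_p/\norm F_p$ tends to $1$ as $c\uparrow1$. We shall see that this is due only to the way the values of $|F|$ are placed on the circle. Suitable outer functions whose boundary moduli have the same distributions give quotients tending to $e^{1/p}$.

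\subsection{Main results}

\begin{theorem}\label{thm:main}
For every $0<p<\infty$,
\[
 C_p=e^{1/p}.
\]
The supremum defining $C_p$ is not attained. It is unchanged if $F$ is restricted to polynomials with no zeros in $\overline\D$.
\end{theorem}

Behind this is the solution of the extremal problem for each prescribed distribution of the boundary modulus. For a real $h\in L^1(\T)$, let $h^*$ be the nonincreasing function on $(0,1)$ with the same distribution as $h$. For $\varphi\in L^1(0,1)$, put
\[
 \Av\varphi(t)=\frac1t\int_0^t\varphi(s)\,ds,\qquad 0<t\le1.
\]

\begin{theorem}\label{thm:distribution}
Let $0\ne F\in H^p$, and set $\varphi=(\log|F|)^*$. For every convex nondecreasing $\Psi:\R\to[0,\infty)$,
\begin{equation}\label{eq:distupper}
 \int_\T\Psi(\log F^+)\,dx\le\int_0^1\Psi(\Av\varphi)\,dt.
\end{equation}
Moreover, there are outer functions $F_B\in H^p$, $B=2,3,\ldots$, with $|F_B|$ and $|F|$ equally distributed on the circle, such that for all these $\Psi$ simultaneously
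\begin{equation}\label{eq:distsharp}
 \lim_{B\to\infty}\int_\T\Psi(\log F_B^+)\,dx=\int_0^1\Psi(\Av\varphi)\,dt.
\end{equation}
\end{theorem}

One consequence is the exact dependence of the constant on the value at the origin.

\begin{corollary}\label{cor:origin}
Let $0<a<1$, and let $c\in(0,1)$ be the unique solution of $(1-c)e^c=a$. Then
\[
 \sup\bigl\{\norm{F^+}_p^p:\ F\in H^p,\ \norm F_p=1,\ |F(0)|^p=a\bigr\}=e^c.
\]
\end{corollary}

For $F$ holomorphic in the unit ball $\mathbb B_d$ of $\C^d$, or in the polydisc $\D^d$, define respectively
\[
 F^+(\zeta)=\sup_{0\le r<1}|F(r\zeta)|,\qquad
 F^+(x)=\sup_{0\le r_1,\ldots,r_d<1}|F(r_1e^{2\pi ix_1},\ldots,r_de^{2\pi ix_d})|.
\]
Here $\zeta$ lies on the unit sphere $S$ and $x\in\T^d$.

\begin{theorem}\label{thm:several}
Let $d\ge1$ and $0<p<\infty$. The best constant in the inequality $\norm{F^+}_p\le C\norm F_p$ is $e^{1/p}$ on $H^p(\mathbb B_d)$ and $e^{d/p}$ on $H^p(\D^d)$.
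\end{theorem}

All the upper bounds in these statements follow from classical inequalities. The new assertions are the matching lower bounds. To our knowledge, $C_p$ had not previously been determined for any finite $p$.

\subsection{Historical background}
Hardy and Littlewood \cite{HL} showed that the one-sided maximal function of $h$ is dominated in distribution by $\Av h^*$, and Riesz \cite{Riesz} gave a short proof based on the rising-sun lemma. The number $e$ is the best constant in Knopp's integral form \cite{Knopp} of Carleman's inequality,
\[
 \int_0^1\exp(\Av\varphi)\,dt\le e\int_0^1\exp(\varphi)\,dt.
\]
For one-sided averages, monotone functions are extremal. The Poisson kernel is even, and no such simple arrangement is available for it.

There is a parallel theory for martingales. Blackwell and Dubins \cite{BD} proved that the maximum of a uniformly integrable martingale with terminal value $h$ is dominated in distribution by $\Av h^*$, and Dubins and Gilat \cite{DG} showed that this bound is attained. Burkholder, Gundy, and Silverstein \cite{BGS} compared the Brownian and nontangential maximal functions of a harmonic function. Their comparison holds up to multiplicative constants, so it does not identify $C_p$.

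Madrid \cite{Madrid} recently proved that the centered Hardy--Littlewood maximal operator has norm $s/(s-1)$ on $L^s(\R)$. His method reproduces the conditional expectations of a finite martingale by centered averages on widely separated scales. Ciccone, Hormozi, Madrid, Niksi\'nski, and Wr\'obel \cite{CHMNW} have since studied the $L^s$ norms of semigroup maximal operators and of Hardy--Littlewood operators in higher dimensions. The value of an $L^s$ norm does not by itself give a lower bound for $C_p$, since the proof of \eqref{eq:classical} replaces $|F|^{p/s}$ by its harmonic majorant. Indeed, the resulting bound $(s/(s-1))^s$ exceeds $e$ for every finite $s$.

\subsection{Poisson integrals and the Hardy operator}
For an outer function, $\log|F|$ is the Poisson integral of its boundary values. We therefore construct measure-preserving maps $\sigma_B:\T\to[0,1)$ and radii $r_B(x)$ with the following property. For every $\varphi\in L^1(0,1)$, the Poisson integral of $\varphi\circ\sigma_B$ at $r_B(x)e^{2\pi ix}$ is close in measure to $\Av\varphi(\sigma_B(x))$ when $B$ is large. Neither the maps nor the radii depend on $\varphi$.

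The construction uses the separation of scales and the first-failure filtration from \cite[Sections 3 and 4]{Madrid}. Since the Poisson kernel is not compactly supported, the exact averaging identities of that paper are replaced by $L^1$ estimates. In the ball we use rapidly increasing powers of an inner function, in a version of the lacunary substitution employed by Bourgain \cite{Bourgain}.

The upper bounds are collected in Section~\ref{sec:upper}, and the maps $\sigma_B$ are built in Section~\ref{sec:realization}. The results in the disc are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:several} in Section~\ref{sec:several}. The last section returns to the functions $(1-z)^{-c/p}$.

\subsection{Notation and conventions}
Tori and spheres carry their invariant probability measures. Functions on $\T$ are regarded as $1$-periodic functions on $\R$, and $\{x\}$ is the fractional part of $x$. The Poisson integral of $h\in L^1(\T)$ on the circle of radius $r$ is denoted by $P_rh$, so that $\widehat{P_rh}(l)=r^{|l|}\widehat h(l)$. Equivalently,
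\begin{equation}\label{eq:cauchy}
 P_rh(x)=\int_\R h(x-sy)\,\frac{dy}{\pi(1+y^2)},\qquad r=e^{-2\pi s},\quad s>0.
\end{equation}
For real $h$ we put $P^+h=\sup_{0\le r<1}P_rh$, with no absolute value.

We use two standard facts about Hardy spaces \cite[Chapter 2]{Duren}. First, if $0\ne F\in H^p$, then $\log|F|\in L^1(\T)$ and
\begin{equation}\label{eq:majorant}
 \log|F(re^{2\pi ix})|\le P_r(\log|F|)(x).
\end{equation}
Second, if $h\in L^1(\T)$ is real and $e^h\in L^p(\T)$, then there is an outer function $F\in H^p$ with boundary modulus $e^h$. It has no zeros in $\D$ and satisfies \eqref{eq:majorant} with equality.

\section{The upper bound}\label{sec:upper}

The results of this section are classical. We prove them in the form needed later, which allows functions of either sign.

\begin{lemma}\label{lem:rearrangement}
Let $h\in L^1(\T)$ be real, and let $\Psi:\R\to[0,\infty)$ be convex and nondecreasing. Then
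\begin{equation}\label{eq:rearrangement}
 \int_\T\Psi(P^+h)\,dx\le\int_0^1\Psi(\Av h^*)\,dt.
\end{equation}
Also, for $\lambda>0$,
\begin{equation}\label{eq:weak}
 \bigl|\{P^+|h|>\lambda\}\bigr|\le\frac{2\norm h_1}\lambda.
\end{equation}
\end{lemma}

\begin{proof}
Put $M_\pm h(x)=\sup_{s>0}s^{-1}\int_0^sh(x\pm y)\,dy$. The Poisson kernel is even, has integral one, and is nonincreasing on $[0,1/2]$. It is therefore an average of the kernels $(2s)^{-1}\ind_{[-s,s]}$, $0<s\le1/2$, with respect to a probability measure. It follows that
\begin{equation}\label{eq:twosided}
 P^+h\le\tfrac12(M_+h+M_-h).
\end{equation}

Let $E=\{x\in\T:M_+h(x)>\lambda\}$, where $\lambda\in\R$. We claim that
\begin{equation}\label{eq:sun}
 \lambda|E|\le\int_Eh\,dx.
\end{equation}
If $\lambda<\int_\T h$, then $E=\T$ and the claim is clear. Suppose that $\lambda>\int_\T h$. The function $G(x)=\int_0^x(h-\lambda)$ tends to $-\infty$ as $x\to+\infty$, and a point where it attains its maximum on $[0,\infty)$ is not in $E$. Thus $E$, lifted to $\R$, is a periodic open set with bounded components $(a,b)$. The rising-sun lemma gives $G(a)\le G(b)$ for each component, and summation over one period proves \eqref{eq:sun}. The case $\lambda=\int_\T h$ follows by letting $\lambda$ decrease to this value.

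If $t=|E|>0$, then \eqref{eq:sun} implies $\lambda\le\Av h^*(t)$. Since $\Av h^*$ is nonincreasing, we obtain $|\{M_+h>\lambda\}|\le|\{\Av h^*\ge\lambda\}|$ for every $\lambda$. Hence $\int\Psi(M_+h)\le\int\Psi(\Av h^*)$. By reflection, this inequality and \eqref{eq:sun} also hold for $M_-$. Now \eqref{eq:rearrangement} follows from \eqref{eq:twosided} and convexity. Finally, \eqref{eq:weak} follows from \eqref{eq:twosided} and \eqref{eq:sun} applied to $|h|$.
\end{proof}

The next lemma is Knopp's inequality with a parameter and a boundary term.

\begin{lemma}\label{lem:knopp}
Let $k\in L^1(0,1)$ be real, with $e^k\in L^1(0,1)$. For every $c>0$,
\[
 c\int_0^1e^{\Av k}\,dt+\exp\Bigl(\int_0^1k\,dt\Bigr)\le e^c\int_0^1e^k\,dt.
\]
\end{lemma}

\begin{proof}
The function $K=\Av k$ is locally absolutely continuous on $(0,1]$, and $tK'=k-K$ almost everywhere. From $e^y\ge1+y$ we get
\[
 e^{c+k}\ge e^K(1+k-K+c)=(te^K)'+ce^K.
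\]
Integrate over $(\delta,1)$ and let $\delta\to0$. The term at the lower endpoint disappears, because $\delta e^{K(\delta)}\le\int_0^\delta e^k$ by Jensen's inequality.
\end{proof}

Applying Lemma~\ref{lem:rearrangement} with $\Psi=\exp$ and Lemma~\ref{lem:knopp} with $k=h^*$, we arrive at the following estimate.

\begin{proposition}\label{prop:upper}
Let $h\in L^1(\T)$ be real, with $e^h\in L^1(\T)$. For every $c>0$,
\begin{equation}\label{eq:exponential}
 c\int_\T\exp(P^+h)\,dx+\exp\Bigl(\int_\T h\,dx\Bigr)\le e^c\int_\T e^h\,dx.
\end{equation}
In particular, by \eqref{eq:majorant}, every nonzero $F\in H^p$ satisfies
\begin{equation}\label{eq:upper}
 c\,\norm{F^+}_p^p+\exp\Bigl(p\int_\T\log|F|\,dx\Bigr)\le e^c\,\norm F_p^p.
\end{equation}
\end{proposition}

\section{The Hardy operator along radii}\label{sec:realization}

\subsection{The measure-preserving maps}
Fix an integer $B\ge2$, and put
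\begin{equation}\label{eq:parameters}
 q=1-\frac1B,\qquad n=B^2,\qquad N=B^{12}.
\end{equation}
Note that $qN$ is an integer and that $q^n\le e^{-B}\le1/B$. Define maps $\tau_m:\T\to[0,1)$ by $\tau_0(x)=\{x\}$ and
\begin{equation}\label{eq:recursion}
 \tau_{m+1}(x)=
 \begin{cases}
  q\,\tau_m(Nx),&\{x\}<q,\\
  \{x\},&\{x\}\ge q.
 \end{cases}
\end{equation}
Each $\tau_m$ preserves Lebesgue measure. Indeed, suppose that $\tau_m$ does, and let $\psi$ be a bounded Borel function. The interval $[0,q)$ consists of $qN$ periods of $\tau_m(Nx)$, so
\[
 \int_0^1\psi(\tau_{m+1}(x))\,dx=q\int_0^1\psi(qt)\,dt+\int_q^1\psi(t)\,dt=\int_0^1\psi(t)\,dt.
\]

Set $\sigma_B=\tau_n$. Let $A_0=\T$ and
\[
 A_k=\bigl\{x\in\T:\ \{N^jx\}<q\text{ for }0\le j<k\bigr\},\qquad1\le k\le n.
\]
Iterating \eqref{eq:recursion} gives
\begin{equation}\label{eq:selfsimilar}
 \sigma_B(x)=q^k\tau_{n-k}(N^kx),\qquad x\in A_k,\quad0\le k\le n.
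\end{equation}
For $k<n$ and $x\in A_k\setminus A_{k+1}$, this value is $q^k\{N^kx\}$, which lies in $[q^{k+1},q^k)$. Consequently $A_k=\{\sigma_B<q^k\}$ for $0\le k\le n$.

We also need the shape of these sets. By induction, $A_k$ is a union of cells of the grid $N^{-k}\Z$: it is obtained from $A_{k-1}$ by keeping, in each cell of length $N^{1-k}$, the initial interval of relative length $q$, and $qN$ is an integer. In particular, for $k\ge1$ the set $A_k$ is a union of at most $N^{k-1}$ intervals. Therefore
\begin{equation}\label{eq:translation}
 |A_k\setminus(A_k+y)|\le\min\{1,N^{k-1}|y|\},\qquad y\in\R.
\end{equation}
For $k=0$ the left-hand side is zero.

Finally, put $\rho_k=\exp(-2\pi N^{1/2-k})$, and define
\[
 r_B(x)=
 \begin{cases}
  \rho_k,&x\in A_k\setminus A_{k+1},\quad0\le k<n,\\
  \rho_n,&x\in A_n.
 \end{cases}
\]

\subsection{The approximation lemma}

\begin{lemma}\label{lem:realization}
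For $\varphi\in L^1(0,1)$, let
\[
 E_B\varphi(x)=P_{r_B(x)}(\varphi\circ\sigma_B)(x)-\Av\varphi(\sigma_B(x)).
\]
Then $E_B\varphi\to0$ in measure as $B\to\infty$. If $\varphi$ is bounded, then
\begin{equation}\label{eq:rate}
 \norm{E_B\varphi}_1\le\frac{12}B\norm\varphi_\infty.
\end{equation}
\end{lemma}

\begin{proof}
In the first three steps we assume that $|\varphi|\le1$. For $0\le k\le n$, define on all of $\T$
\[
 g_k(x)=\varphi\bigl(q^k\tau_{n-k}(N^kx)\bigr).
\]
By \eqref{eq:selfsimilar}, $g_k=\varphi\circ\sigma_B$ on $A_k$.

\smallskip
\emph{Step 1. The Poisson integral of $g_k$.}
Since $\tau_{n-k}$ preserves measure, $g_k$ has mean $\Av\varphi(q^k)$. It has period $N^{-k}$, so its Fourier coefficients vanish outside $N^k\Z$. As they are bounded by one,
\begin{equation}\label{eq:periodic}
 \norm{P_{\rho_k}g_k-\Av\varphi(q^k)}_\infty
 \le2\sum_{l\ge1}e^{-2\pi l\sqrt N}\le\frac1{\pi\sqrt N}\le N^{-1/4}.
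\end{equation}

\smallskip
\emph{Step 2. The contribution from outside $A_k$.}
We have $|\varphi\circ\sigma_B-g_k|\le2\cdot\ind_{\T\setminus A_k}$. Formula \eqref{eq:cauchy} with $s=N^{1/2-k}$ and the estimate \eqref{eq:translation} give
\[
 \int_{A_k}P_{\rho_k}\ind_{\T\setminus A_k}\,dx
 \le\int_\R\frac{\min\{1,N^{-1/2}|y|\}}{\pi(1+y^2)}\,dy
 \le N^{-1/4}\int_\R\frac{|y|^{1/2}}{\pi(1+y^2)}\,dy
 =\sqrt2\,N^{-1/4}.
\]
Together with \eqref{eq:periodic}, this shows that
\begin{equation}\label{eq:onescale}
 \int_{A_k}\bigl|P_{\rho_k}(\varphi\circ\sigma_B)-\Av\varphi(q^k)\bigr|\,dx
 \le(2\sqrt2+1)N^{-1/4}\le4B^{-3}.
\end{equation}

\smallskip
\emph{Step 3. Summation over the scales.}
For $0<t<1$, write $\bar t=q^k$ if $q^{k+1}\le t<q^k$ with $k<n$, and $\bar t=q^n$ if $t<q^n$. The set where $r_B=\rho_k$ is contained in $A_k$, and on it $\overline{\sigma_B(x)}=q^k$. Adding the estimates \eqref{eq:onescale}, we find
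\begin{equation}\label{eq:allscales}
 \int_\T\bigl|P_{r_B(x)}(\varphi\circ\sigma_B)(x)-\Av\varphi\bigl(\overline{\sigma_B(x)}\bigr)\bigr|\,dx
 \le4(n+1)B^{-3}\le\frac8B.
\end{equation}
The identity $\bar t\,\Av\varphi(\bar t)=t\,\Av\varphi(t)+\int_t^{\bar t}\varphi$ implies
$|\Av\varphi(\bar t)-\Av\varphi(t)|\le2(1-t/\bar t)$. This is at most $2/B$ for $t\ge q^n$, and at most $2$ for all $t$. Hence
\begin{equation}\label{eq:rounding}
 \int_0^1|\Av\varphi(\bar t)-\Av\varphi(t)|\,dt\le\frac2B+2q^n\le\frac4B.
\end{equation}
Because $\sigma_B$ preserves measure, \eqref{eq:allscales} and \eqref{eq:rounding} prove \eqref{eq:rate}.

\smallskip
\emph{Step 4. Integrable functions.}
Let $\psi\in L^1(0,1)$. By \eqref{eq:weak} and the bound $|\Av\psi(t)|\le\norm\psi_1/t$,
\[
 |\{|E_B\psi|>2\lambda\}|\le\frac{3\norm\psi_1}\lambda,\qquad\lambda>0,
\]
uniformly in $B$. Write $\varphi=\varphi_0+\psi$ with $\varphi_0$ bounded. Since $E_B$ is linear, \eqref{eq:rate} yields
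\[
 \limsup_{B\to\infty}|\{|E_B\varphi|>3\lambda\}|\le\frac{3\norm\psi_1}\lambda.
\]
The right-hand side can be made arbitrarily small.
\end{proof}

\section{Proofs of the results in the disc}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:distribution}}
\begin{proof}
By \eqref{eq:majorant}, $\log F^+\le P^+(\log|F|)$. Thus \eqref{eq:distupper} follows from Lemma~\ref{lem:rearrangement}.

The function $\varphi\circ\sigma_B$ has the same distribution as $\log|F|$. Let $F_B\in H^p$ be an outer function with boundary modulus $\exp(\varphi\circ\sigma_B)$. Evaluating it at the radius $r_B(x)$ gives
\[
 \log F_B^+(x)\ge P_{r_B(x)}(\varphi\circ\sigma_B)(x)=\Av\varphi(\sigma_B(x))+E_B\varphi(x).
\]
For every $B$, the first term on the right has the distribution of $\Av\varphi$. The second tends to zero in measure by Lemma~\ref{lem:realization}. Their sum therefore converges in distribution to $\Av\varphi$. Since $\Psi$ is continuous, nonnegative, and nondecreasing, Fatou's lemma for convergence in distribution gives
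\[
 \liminf_{B\to\infty}\int_\T\Psi(\log F_B^+)\,dx\ge\int_0^1\Psi(\Av\varphi)\,dt.
\]
Combining this with \eqref{eq:distupper} for $F_B$ proves \eqref{eq:distsharp}, whether or not the limit is finite.
\end{proof}

\subsection{Proof of Corollary \ref{cor:origin}}
\begin{proof}
The function $(1-c)e^c$ decreases strictly from $1$ to $0$ on $[0,1]$, so $c$ is well defined. Suppose that $\norm F_p=1$ and $|F(0)|^p=a$. By \eqref{eq:majorant} at $r=0$, the second term in \eqref{eq:upper} is at least $a$. Hence
\[
 \norm{F^+}_p^p\le\frac{e^c-a}c=e^c.
\]

For the lower bound, let $\varphi$ be the decreasing function determined by
\[
 e^{p\varphi(t)}=(1-c)t^{-c}.
\]
Since $\Av(\log(1/t))=\log(1/t)+1$, we have $p\Av\varphi=p\varphi+c$. Let $F_{B,c}$ be an outer function with
\begin{equation}\label{eq:family}
 |F_{B,c}(e^{2\pi ix})|^p=(1-c)\,\sigma_B(x)^{-c}.
\end{equation}
Then $\norm{F_{B,c}}_p=1$ and $|F_{B,c}(0)|^p=\exp(p\int_0^1\varphi)=(1-c)e^c=a$. These are the functions constructed from $\varphi$ in the preceding proof. Taking $\Psi(y)=e^{py}$ in \eqref{eq:distsharp}, we obtain
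\begin{equation}\label{eq:familylimit}
 \lim_{B\to\infty}\norm{F_{B,c}^+}_p^p=\int_0^1e^{p\varphi+c}\,dt=e^c.
\end{equation}
This matches the upper bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
Take $c=1$ in \eqref{eq:upper}. The second term there is positive, so $\norm{F^+}_p^p<e\norm F_p^p$ for every nonzero $F\in H^p$. On the other hand, \eqref{eq:familylimit} gives $C_p^p\ge e^c$ for every $c\in(0,1)$. Thus $C_p=e^{1/p}$, and there is no extremal function.

To pass to polynomials, let $F$ be one of the functions \eqref{eq:family}, and put $F_\rho(z)=F(\rho z)$ for $\rho<1$. Then $\norm{F_\rho}_p\le\norm F_p$, and $F_\rho^+$ increases to $F^+$ as $\rho\uparrow1$. For fixed $\rho$, the Taylor polynomials of $F_\rho$ converge to $F_\rho$ uniformly on $\overline\D$. Their radial maximal functions therefore converge uniformly to $F_\rho^+$. Since $F_\rho$ has no zeros in $\overline\D$, neither do its Taylor polynomials of sufficiently high degree.
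\end{proof}

\section{The polydisc and the ball}\label{sec:several}

This section proves Theorem~\ref{thm:several}. By dilation and monotone convergence, it suffices to prove the upper bounds for functions holomorphic in a neighborhood of the closed domain.

\subsection{The polydisc}
For $0\le j\le d$ and $z\in\overline\D{}^d$, let
\[
 W_j(z)=\max_{0\le r_1,\ldots,r_j\le1}|F(r_1z_1,\ldots,r_jz_j,z_{j+1},\ldots,z_d)|^p.
\]
These functions are continuous. Let $j<d$, and fix all variables except $z_{j+1}$. As a function of that variable, $\log W_j$ is upper semicontinuous and is a supremum of logarithms of moduli of analytic functions, multiplied by $p$. It is therefore subharmonic or identically $-\infty$. In the first case its boundary values are integrable, and it lies below their Poisson integral. Applying \eqref{eq:exponential} with $c=1$ and integrating in the remaining variables, we get
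\[
 \int_{\T^d}W_{j+1}\le e\int_{\T^d}W_j.
\]
It follows that $\norm{F^+}_p^p\le e^d\norm F_p^p$. Products $G(z_1)\cdots G(z_d)$ and Theorem~\ref{thm:main} show that $e^d$ cannot be lowered.

\subsection{The upper bound in the ball}
Apply Theorem~\ref{thm:main} to each slice $w\mapsto F(w\zeta)$, and integrate over $\zeta\in S$. The measure on $S$ is invariant under multiplication by unimodular scalars, so the result is $\norm{F^+}_p^p\le e\norm F_p^p$.

\subsection{A polynomial martingale}
For a function $\Phi$ on $\T^m$ and $0\le k\le m$, let $\Phi_k$ denote its average over the last $m-k$ variables.

\begin{lemma}\label{lem:martingale}
For each $\gamma<e$, there are $m\ge1$ and a real trigonometric polynomial $\Phi$ on $\T^m$ such that
\begin{equation}\label{eq:martingale}
 \int_{\T^m}\exp\Bigl(\max_{0\le k\le m}\Phi_k\Bigr)>\gamma\int_{\T^m}e^\Phi.
\end{equation}
\end{lemma}

\begin{proof}
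Choose $c\in(0,1)$ with $e^c>\gamma$. By monotone convergence, the bounded function $\varphi(t)=\min\{c\log(1/t),T\}$ satisfies $\int_0^1e^{\Av\varphi}>\gamma\int_0^1e^\varphi$ when $T$ is large.

Let $q,n$ be as in \eqref{eq:parameters}, and put $m=n+1$. For $\omega\in[0,1)^m$, let $\kappa(\omega)$ be the largest $k\in\{0,\ldots,n\}$ such that $\omega_1,\ldots,\omega_k<q$. Set $U=q^\kappa\omega_{\kappa+1}$. For $k<n$, the event $\kappa=k$ has probability $q^k-q^{k+1}$, and on it $U$ is uniform on $[q^{k+1},q^k)$. The event $\kappa=n$ has probability $q^n$, and on it $U$ is uniform on $[0,q^n)$. Thus $U$ is uniform on $[0,1)$. In the same way, given any values $\omega_1,\ldots,\omega_k<q$ with $k\le n$, it is uniform on $[0,q^k)$.

It follows that $\Phi=\varphi(U)$ satisfies $\Phi_k=\Av\varphi(q^k)$ on $\{\kappa\ge k\}$. With the notation of \eqref{eq:rounding},
\[
 \max_k\Phi_k\ge\Av\varphi(q^\kappa)=\Av\varphi(\overline U).
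\]
By \eqref{eq:rounding} and the boundedness of $\varphi$, the integral of $\exp(\Av\varphi(\overline U))$ tends to $\int_0^1e^{\Av\varphi}$ as $B\to\infty$. So \eqref{eq:martingale} holds for this $\Phi$ when $B$ is large.

The Fej\'er means of $\Phi$ are uniformly bounded and converge to $\Phi$ in $L^1$, and their partial averages converge to the $\Phi_k$ in the same manner. The strict inequality is therefore preserved when $\Phi$ is replaced by a Fej\'er mean of high order.
\end{proof}

\subsection{The lower bound in the ball}
By a theorem of Aleksandrov \cite{Aleksandrov}, there is a holomorphic function $\theta:\mathbb B_d\to\D$ whose radial limits $\theta(\zeta)$ have modulus one for almost every $\zeta\in S$. After composition with an automorphism of $\D$, we may assume that $\theta(0)=0$. Then $\int_S\theta^l=0$ for all $l\ge1$, so the boundary function $\theta$ is uniformly distributed on the unit circle.

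Fix $\gamma<e$, take $m$ and $\Phi$ from Lemma~\ref{lem:martingale}, and let $\eta>0$. Put
\[
 \Theta_1=\exp\Bigl(\max_k\Phi_k\Bigr),\qquad\Theta_2=e^\Phi.
\]
There is an $L$ such that, for all positive integers $N_1,\ldots,N_m$ with $N_k\ge LN_{k-1}$ for $k\ge2$,
\begin{equation}\label{eq:equidistribution}
 \Bigl|\int_\T\Theta_j(N_1x,\ldots,N_mx)\,dx-\int_{\T^m}\Theta_j\Bigr|\le\eta,\qquad j=1,2.
\end{equation}
To see this, approximate the continuous functions $\Theta_j$ within $\eta/2$ by trigonometric polynomials. For large $L$, none of their finitely many nonzero frequencies $\nu$ satisfies $\sum_k\nu_kN_k=0$.

Given $N_1,\ldots,N_k$, let $u_k$ be the harmonic polynomial in $\D$ with
\[
 u_k(e^{2\pi ix})=\Phi_k(N_1x,\ldots,N_kx).
\]
In particular $u_0$ is constant, and $|u_k|\le\norm\Phi_\infty$ in $\overline\D$. For $k\ge1$ and $w\in\D$,
\[
 |u_k(w)-u_{k-1}(w)|\le\sum_\nu|\widehat\Phi(\nu)|\,|w|^{|\nu_1N_1+\cdots+\nu_kN_k|},
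\]
where the finite sum runs over those $\nu$ whose last nonzero coordinate is $\nu_k$. When $N_1,\ldots,N_{k-1}$ are fixed and $N_k\to\infty$, this bound tends to zero uniformly on compact subsets of $\D$.

We now choose integers and radii alternately, starting from $N_0=1$ and $r_0=0$. For $k=1,\ldots,m$, first take $N_k\ge LN_{k-1}$ so large that
\[
 |u_k(\theta(z))-u_{k-1}(\theta(z))|\le\eta,\qquad|z|\le r_{k-1}.
\]
Then use dominated convergence to find $r_k\in(r_{k-1},1)$ such that
\[
 \int_S|u_k(\theta(r_k\zeta))-u_k(\theta(\zeta))|\,d\zeta\le\eta.
\]
These two conditions imply
\begin{equation}\label{eq:ballapprox}
 \int_S|u_m(\theta(r_k\zeta))-u_k(\theta(\zeta))|\,d\zeta\le(m+1)\eta,\qquad0\le k\le m.
\end{equation}

Let $Q$ be an analytic polynomial with real part $u_m$, and set $F=\exp(Q\circ\theta/p)$. This function is bounded and holomorphic in $\mathbb B_d$, and $|F|^p=\exp(u_m\circ\theta)$. By \eqref{eq:equidistribution} and the uniform distribution of $\theta$,
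\[
 \norm F_p^p\le\int_{\T^m}\Theta_2+\eta.
\]
Using only the radii $r_0,\ldots,r_m$, we obtain from \eqref{eq:ballapprox} and \eqref{eq:equidistribution} that
\[
 \norm{F^+}_p^p\ge\int_S\exp\Bigl(\max_ku_k(\theta(\zeta))\Bigr)\,d\zeta-C\eta
 \ge\int_{\T^m}\Theta_1-(C+1)\eta,
\]
where $C=(m+1)^2e^{\norm\Phi_\infty}$. For small $\eta$, \eqref{eq:martingale} now gives $\norm{F^+}_p^p>\gamma\norm F_p^p$. Since $\gamma<e$ was arbitrary, Theorem~\ref{thm:several} is proved. \qed

\section{Comparison with power singularities}

Let $G_c(z)=(1-z)^{-c/p}$, where $0<c<1$. The distance from $1$ to the radius ending at $e^{i\alpha}$ is $|\sin\alpha|$ for $|\alpha|\le\pi/2$, and it is $1$ for $\pi/2\le|\alpha|\le\pi$. Therefore
\[
 \frac{\norm{G_c^+}_p^p}{\norm{G_c}_p^p}
 =\frac{\int_0^{\pi/2}(\sin\alpha)^{-c}\,d\alpha+\pi/2}{\int_0^\pi(2\sin(\alpha/2))^{-c}\,d\alpha}.
\]
As $c\uparrow1$, the numerator and the denominator are both $(1-c)^{-1}+O(1)$, and the quotient tends to $1$.

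Nevertheless, the boundary distribution of $|G_c|$ is asymptotically extremal. We have $p(\log|G_c|)^*=c\ell$, where $\ell(t)=-\log(2\sin(\pi t/2))$. Since $\ell(t)-\log(1/t)$ extends continuously to $[0,1]$, the function $\Av\ell-\ell$ is bounded and tends to $1$ as $t\to0$. By Theorem~\ref{thm:distribution}, the supremum of $\norm{F^+}_p^p/\norm F_p^p$ over all $F\in H^p$ with $|F|$ distributed as $|G_c|$ equals
\[
 \frac{\int_0^1e^{c(\Av\ell-\ell)}e^{c\ell}\,dt}{\int_0^1e^{c\ell}\,dt}.
\]
The probability measures proportional to $e^{c\ell}\,dt$ concentrate at $t=0$ as $c\uparrow1$, so this expression tends to $e$. The whole factor $e$ is thus gained by rearranging the boundary modulus.

\end{document}
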